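\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\setlist[enumerate]{label=(\roman*)}

\title{Prescribing Morse scalar curvatures:\\ critical points at infinity without non degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical points at infinity of the conformally prescribed scalar curvature problem for an arbitrary positive Morse function. Its Laplacian may vanish at critical points, and the weak limit may be any solution, even a degenerate or non isolated one. We show that the bubbles always sit at distinct critical points. For zero weak limits we give a necessary and sufficient criterion. For non zero weak limits a local threshold decides, and below it the critical groups are those of the weak limit, shifted. The threshold can be attained only in dimensions $6,10,14,\ldots$, and a six dimensional example shows that the shifting formula may then fail.
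\end{abstract}

\begin{center}
{\it Key Words:} Conformal geometry, scalar curvature, critical points at infinity, critical groups
\end{center}

\tableofcontents

\section{Introduction}

A Palais--Smale sequence for the prescribed scalar curvature problem may split into a solution and finitely many bubbles. Most such splittings can be circumvented by a suitable deformation. The remaining ones are the critical points at infinity of Bahri \cite{Ba1}, and a Morse theory for the problem has to count them along with the solutions.

In dimensions three and four they were determined, under generic assumptions, in \cite{BC} and \cite{BCCH}. In higher dimensions Mayer \cite{Ma} determined those of zero weak limit, for a Morse function whose Laplacian does not vanish at any critical point. The purpose of this paper is to dispense with both of these restrictions.

\subsection{Setting}

Throughout, $(M,g)$ is a closed connected manifold of dimension $n\geq3$ with positive Yamabe invariant, and $K>0$ is a smooth Morse function. Put
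\[
\gamma=\frac{n-2}{2},\qquad p=\frac{n+2}{n-2},\qquad c_n=4\frac{n-1}{n-2},\qquad L=-c_n\Delta+R_g .
\]
The metric $u^{p-1}g$ has scalar curvature $K$ exactly when
\begin{equation}\label{eq}
Lu=Ku^p,\qquad u>0 .
\end{equation}
Let $G>0$ be the Green's function of $L$. On $H=W^{1,2}(M)$ we use $\langle u,v\rangle=\int uLv$ and consider
\[
I(u)=\frac12\|u\|^2-\frac1{p+1}\int Ku_+^{p+1},\qquad
J(u)=\frac{\|u\|^2}{(\int Ku_+^{p+1})^{\frac{n-2}{n}}},\qquad
\J(u)=\max_{t>0}I(tu)=\frac1nJ(u)^{\frac n2}.
\]
The variational space is $X=\{u\geq0,\ \|u\|=1\}$. Since $J$ and $\J$ have the same sublevels, we work with $\J$. Morse indices are denoted by $m(\cdot,\cdot)$, and we set $m(J,0)=-1$.

Let $U(z)=(1+|z|^2)^{-\gamma}$ on $\R^n$ and $\alpha(a)=(4n(n-1)/K(a))^{\gamma/2}$. The bubble of centre $a$ and width $\mu$ is
\[
\varphi_{a,\mu}=L^{-1}\big(K(a)\alpha(a)^pB_{a,\mu}^p\big),\qquad\text{where}\quad B_{a,\mu}=\Big(\frac{\mu}{\mu^2+d(a,\cdot)^2}\Big)^{\gamma}.
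\]
We shall also need
\[
h(a)=\frac{K(a)\alpha(a)^{p+1}}{n}\int U^{p+1},\qquad b(a)=K(a)\alpha(a)^p\int U^p,\qquad
\eps_{ij}=\Big(\frac{\mu_i\mu_j}{\mu_i^2+\mu_j^2+d(a_i,a_j)^2}\Big)^{\gamma}.
\]

A \emph{profile} is a non zero formal sum $c=\omega+\delta_{x_1}+\dots+\delta_{x_q}$. Here the \emph{weak limit} $\omega$ is zero or solves \eqref{eq}, and the points $x_i\in M$ may coincide. The basic neighbourhood $\U_\delta$ of $c$ consists of those $u\in X$ which are positive multiples of some
\[
\omega+\sum_i\varphi_{a_i,\mu_i}+v\qquad\text{with}\qquad \|v\|+\sum_i\big(d(a_i,x_i)+\mu_i\big)+\sum_{i\neq j}\eps_{ij}<\delta .
\]
As $u\to c$, the energy $\J(u)$ tends to $\sigma=I(\omega)+\sum h(x_i)$. Every Palais--Smale sequence in $X$ subconverges to a profile, cf.\ \cite{St}, \cite{MM1}.

\begin{definition}\label{def}
A profile $c$ is \emph{removable} if for every neighbourhood $\U$ of $c$ there are a neighbourhood $\V$, a number $\epsilon>0$ and a continuous $\eta:\V\times[0,1]\to\U$ with
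\[
\eta(u,0)=u,\qquad \J(\eta(u,s))\leq\J(u),\qquad \J(\eta(u,1))\leq\sigma-\epsilon .
\]
A \emph{critical point at infinity} is a non removable profile with $q\geq1$. The \emph{critical groups} of a profile are
\[
C_k(c)=\varprojlim_{\U}H_k\big(\U,\U\cap\{\J<\sigma\};\Z\big).
\]
We say that $c$ has \emph{index} $k$ if $C_k(c)=\Z$ and the other groups vanish.
\end{definition}

A removable profile has trivial critical groups. For $q=0$ we obtain the critical groups $C_*(\omega)$ of a solution, which need not be isolated.

\subsection{Degeneracy and weak limits}

We call $c$ \emph{simple} if the $x_i$ are distinct critical points of $K$, and then put
\[
\nu=q+\sum_{i=1}^q\big(n-m(K,x_i)\big).
\]
Our starting point is the following result, which on the sphere goes back to Bahri \cite{Ba2}.

\begin{thm}[Mayer \cite{Ma}]\label{t:mayer}
Let $n\geq5$ and suppose
\begin{equation}\label{nd}
\Delta K\neq0\quad\text{at every critical point of }K.
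\end{equation}
Then the critical points at infinity of zero weak limit are the simple profiles with $\Delta K(x_i)<0$ for all $i$, and their index is $\nu-1$.
\end{thm}

Without \eqref{nd} the sign of $\Delta K$ has to be replaced by finer invariants. For a simple profile with $\omega=0$, fix the widths $\mu_1,\dots,\mu_q$ and take the critical value of $\J-\sigma$ with respect to all other variables. This gives a continuous function $\E$ on a small cube $[0,r]^q$, see Proposition \ref{p:morse}. For a single point $x$ we call it $e_x$. We shall prove that for all $\delta>0$
\begin{gather}
e_x(\mu)=\sum_{2\leq 2k<n-2}\kappa_k(x)\mu^{2k}+O(\mu^{n-2-\delta}),\label{ex}\\
\E(\mu)=\sum_ie_{x_i}(\mu_i)-(1+o(1))\sum_{i<j}\Gamma_{ij}\mu_i^\gamma\mu_j^\gamma,\qquad \Gamma_{ij}=b(x_i)b(x_j)G(x_i,x_j).\label{Eexp}
\end{gather}
The $\kappa_k(x)$ are computed from finite jets of $g$ and $K$ at $x$, and for $n\geq5$ the number $\kappa_1(x)$ is a positive multiple of $-\Delta K(x)$. By \eqref{ex} the \emph{threshold}
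\[
T(x)=\lim_{\mu\to0}\frac{e_x(\mu)}{b(x)\mu^{\gamma}}\in[-\infty,\infty]
\]
exists. It vanishes for $n\leq5$ and equals $-\Delta K(x)/(2K(x)^2)$ for $n=6$. For $n\geq7$ it is $\pm\infty$ if $\mp\Delta K(x)>0$. It can be finite and positive only if $n\equiv2\bmod4$.

None of the following three theorems assumes \eqref{nd}.

\begin{thm}\label{t:simple}
Every critical point at infinity is simple. More precisely, a profile is removable by the flow of a locally Lipschitz vector field, which preserves $X$ and strictly decreases $J$, in each of these cases:
\begin{enumerate}
\item some $x_i$ is not a critical point of $K$;
\item $x_i=x_j$ for some $i\neq j$;
\item $\omega\neq0$ and $\omega(x_i)>T(x_i)$ for some $i$;
\item for some $i$ the $\kappa_k(x_i)$ do not all vanish, and the first non zero one is negative.
\end{enumerate}
\end{thm}

\begin{thm}\label{t:mixed}
Let $c$ be simple with $\omega\neq0$ and $q\geq1$.
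\begin{enumerate}
\item Suppose $\omega(x_i)<T(x_i)$ for all $i$. Then
\[
C_k(c)\cong C_{k-\nu}(\omega)\quad\text{for all }k,
\]
and $c$ is a critical point at infinity if and only if $C_*(\omega)\neq0$.
\item Suppose that $\omega$ is non degenerate and $n\neq6$. Then $c$ is a critical point at infinity if and only if $\omega(x_i)\leq T(x_i)$ for all $i$, and its index is $m(J,\omega)+\nu$.
\end{enumerate}
\end{thm}

Call $t\in(0,r)^q$ a \emph{trap} if all minimizers of $\E$ on the box $[0,t]=\prod[0,t_i]$ lie in $\prod[0,t_i)$.

\begin{thm}\label{t:zero}
A simple profile with $\omega=0$ is a critical point at infinity if and only if
\begin{enumerate}
\item $\E\geq0$ near $0$, or
\item $\E$ has arbitrarily small traps.
\end{enumerate}
In case (i) the index is $\nu-1$. If (ii) holds and (i) does not, then a sequence of solutions of \eqref{eq} blows up with profile $\sum_{i\in S}\delta_{x_i}$ for some non empty $S\subseteq\{1,\dots,q\}$.
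\end{thm}

So, unless solutions of \eqref{eq} themselves blow up, (i) is the only case and the index formula of Theorem \ref{t:mayer} persists. In many situations the lists are explicit.

\begin{corollary}\label{cor}
\begin{enumerate}
\item Let $c$ be simple with $\omega=0$, and suppose that at each $x_i$ some $\kappa_k$ is non zero. Then $c$ is a critical point at infinity if and only if at each $x_i$ the first such coefficient is positive, and its index is $\nu-1$. Under \eqref{nd} and for $n\geq5$ this is the list of Theorem \ref{t:mayer}.
\item For $n\leq5$ all critical points at infinity have zero weak limit. If $n=5$ and $M$ is not conformal to the round sphere, the list of Theorem \ref{t:mayer} is the complete list for every Morse function $K>0$.
\item Let $n\in\{7,8,9\}$, or let $n\geq10$ and assume \eqref{nd}. Then the critical points at infinity with $\omega\neq0$ are exactly the simple profiles with $q\geq1$, $C_*(\omega)\neq0$ and $\Delta K(x_i)<0$ for all $i$.
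\end{enumerate}
\end{corollary}

For $n\geq7$ critical points at infinity with $\Delta K(x_i)=0$ do occur, see Remark \ref{r:new}. One might hope that every profile with $\omega\neq0$ is either removable or obeys the shifting formula. This is false for $n=6$ and $\omega(x)=T(x)$, as Proposition \ref{p:example} shows.

\begin{remark}
The limits of these results are as follows.
\begin{enumerate}
\item Suppose that $0<\omega(x_i)\leq T(x_i)$ for all $i$ with equality somewhere, and that $n=6$ or $\omega$ is degenerate. Then we only reduce the problem to finite dimensions, by Proposition \ref{p:morse}. The same applies to the critical groups when only (ii) holds in Theorem \ref{t:zero}.
\item The definition in \cite{Ma} refers to a whole energy level and to Lipschitz flows. Definition \ref{def} is a local counterpart in the spirit of \cite{IS}, and we do not compare the two in general. In the setting of Theorem \ref{t:mayer} the class of deformations is immaterial: the profiles off the list are removed by flows, and those on the list resist all continuous deformations.
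\end{enumerate}
\end{remark}

Let us comment on related work. On spheres and under generic assumptions, a solution interacting with bubbles was considered in \cite{Ba2} and \cite{BCH}. For the subcritical approximation, and under \eqref{nd}, Malchiodi and Mayer \cite{MM1}, \cite{MM2} treated zero weak limits. Ahmedou, Ben Ayed and El Mehdi \cite{ABE} treated non zero weak limits on $S^n$, $n\geq7$, again under \eqref{nd}, and found the index for non degenerate $\omega$. A six dimensional balance between the weak limit and a linear potential appears in \cite{RV}.

Our reduction uses a pointwise norm, as in \cite{DHR}, \cite{Pr} and \cite{CP}, and handles degenerate weak limits as in \cite{Br} and \cite{Ma2}. Two further points make the degenerate case accessible. First, we compare with exact one bubble solutions, so that the error for each bubble is small relative to its own interactions, however flat $e_x$ may be. Second, $\E$ turns out to be submodular. Lattice arguments in the manner of Topkis \cite{To} then replace any non degeneracy of its expansion.

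\section{Critical points at infinity}\label{s:top}

In Definition \ref{def} we may replace $X$ by the unit sphere $\Sigma$ of $H$. Indeed, let $u=\varphi+v$ with $L\varphi\geq0$ and $u=u_+-u_-$. Then $\|u_-\|^2=-\langle u,u_-\rangle\leq\|v\|\|u_-\|$. Hence the normalized homotopy $u+su_-$ moves the $\delta$-neighbourhood of $c$ in $\Sigma$ into $X$. It stays in the $2\delta$-neighbourhood, fixes $X$, and does not increase $\J$.

In this section we assume that $\Sigma$ has continuous coordinates
\[
(\beta,\mu,y^-,y^+)\in\R^{s}\times(0,\infty)^q\times\R^\iota\times\mathcal H
\]
near $c$, where $\mathcal H$ is a Hilbert space. We assume that they range over all small values, that $u\to c$ if and only if they tend to $0$, and that
\begin{equation}\label{nf}
\J=\sigma+\E(\beta,\mu)-|y^-|^2+\|y^+\|^2 ,
\end{equation}
where $\E$ is continuous up to the faces $\mu_i=0$ and $\E(0)=0$.

\begin{lemma}\label{l:groups}
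We have $C_k(c)=\varprojlim H_{k-\iota}(Q,Q\cap\{\E<0\})$, where $Q$ runs through the neighbourhoods of $0$ in $\R^s\times[0,\infty)^q$. In particular $c$ has index $\iota$ if $\E\geq0$ near $0$.
\end{lemma}

\begin{proof}
Use product neighbourhoods in which $Q$ is open and $y^-$ ranges over an open ball $D$ of radius $\rho$ with $\rho^2>\sup_Q\E$. Adding the faces $\mu_i=0$ does not change the homology of an open set, and we may contract $y^+$ to $0$. The inclusion
\[
\{\E<|y^-|^2\}\subset\big(\{\E<0\}\times D\big)\cup\big(Q\times(D\setminus0)\big)
\]
is a weak equivalence. Indeed, an outward radial flow on $D$ preserves both sets and moves every compact subset of the second into the first. Now apply the K\"unneth formula.
\end{proof}

\begin{lemma}\label{l:shift}
Let $f=\E(\cdot,0)$ be real analytic and let $\E$ be strictly increasing in each $\mu_i$. Then $C_k(c)=\tilde H_{k-\iota-1}(\Lambda)$ for a finite complex $\Lambda$ depending only on $f$. If these groups vanish and $q,\iota\geq1$, then $c$ is removable.
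\end{lemma}

\begin{proof}
By \cite{Sh} a continuous subanalytic function on a compact subanalytic set becomes affine on the simplices of a suitable triangulation. Triangulate $f$ in this way, with $0$ as a vertex. Let $\Lambda$ be the subcomplex of the link of $0$ spanned by the vertices where $f<0$. Transferring the barycentric weights of the other vertices to $0$ deforms the star of $0$ onto the cone over $\Lambda$, without increasing $f$. Contracting $\mu$ to $0$ in Lemma \ref{l:groups}, we obtain the formula, with $\tilde H_{-1}(\emptyset)=\Z$.

If the groups vanish, $\Lambda$ is non empty and acyclic. For $\iota\geq1$ the join $\Lambda'=\Lambda*S^{\iota-1}$ is then simply connected and acyclic, hence contractible. Let $\chi_t$ be a contraction with $\chi_0=\mathrm{id}$ and $\chi_1$ constant. Near the origin, $\mathrm{cone}(\Lambda)\times\R^\iota$ is the cone over $\Lambda'$ with radial coordinate $\varrho=|y^-|^2-f$. The deformation
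\[
(\varrho,\theta)\longmapsto\big(\max(\varrho,t),\ \chi_{(1-\varrho/t)_+}(\theta)\big),\qquad 0\leq t\leq2\epsilon,
\]
is continuous, starts at the identity, does not increase $f-|y^-|^2$, and lowers it to $-2\epsilon$ or below.

To remove $c$, first contract $y^+$. Then shrink $\mu$ by a positive continuous factor to some $\mu'$ with
\[
\sup_{\beta'}\big(\E(\beta',\mu')-f(\beta')\big)\leq\min\big(\E(\beta,\mu)-f(\beta),\,\epsilon\big).
\]
Finally apply the two deformations above to $(\beta,y^-)$.
\end{proof}

We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

\begin{lemma}\label{l:lattice}
Let $s=0$ and let $\E$ be submodular, that is, $\E(\mu\vee t)+\E(\mu\wedge t)\leq\E(\mu)+\E(t)$. Suppose that each index $i$ is of one of two types:
\begin{itemize}
\item[$(+)$] $\E$ is increasing in $\mu_i$;
\item[$(-)$] $\E$ is strictly decreasing in $\mu_i$ near every non zero point of the face $\mu_i=0$.
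\end{itemize}
Then $c$ is non removable if and only if $\E\geq0$ near $0$ or $\E$ has arbitrarily small traps.
\end{lemma}

\begin{proof}
If $\E\geq0$, Lemma \ref{l:groups} applies. Suppose next that there are arbitrarily small traps, but that $c$ is removed by some $\V,\epsilon,\eta$ within the chart. Fix $\rho>0$ such that $\{|\mu|,|y^-|\leq\rho,\ y^+=0\}\subset\V$. For a trap $t$ let $m_0$ be the minimum of $\E$ on $[0,t]$, and let $m_1>m_0$ be the minimum on the outer faces $\mu_i=t_i$. Choose $t$ so small that $|t|<\rho$, $m_0>-\epsilon$ and $m_1-m_0<\rho^2$. Pick $\mu^*$ in the open box with $\rho_1^2:=m_1-\E(\mu^*)>0$.

On $\{\J\leq\sigma+\E(\mu^*)\}$ define a map $\pi$ into the one point compactification of $\{|y^-|<\rho_1\}$. Put $\pi=y^-$ if $\mu\leq t$ and $|y^-|<\rho_1$, and $\pi=\infty$ otherwise. This is continuous, since $|y^-|\geq\rho_1$ over the outer faces. Moreover $\pi=0$ implies $\J\geq\sigma+m_0$. On the disc $\{\mu=\mu^*,\ |y^-|\leq\rho,\ y^+=0\}$ the maps $\pi\circ\eta(\cdot,s)$ therefore omit $0$ on the boundary. They have degree one over $0$ for $s=0$ and omit $0$ altogether for $s=1$, which is a contradiction.

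Conversely, assume that $\E$ takes negative values arbitrarily near $0$ and that $(0,2r]^q$ contains no trap, where $r$ is as small as we like. Call $t$ a \emph{barrier} if it minimizes $\E$ on $[0,t]$. The barriers form a closed set, and submodularity gives
\begin{equation}\label{barrier}
\E(\mu\vee t)\leq\E(\mu)\quad\text{for every $\mu$ and every barrier }t.
\end{equation}
For small $\rho>0$ put $t^0=0$, and let $t^{k+1}$ minimize $\E$ on $[0,t^k+(\rho,\dots,\rho)]$. As there are no traps we can take $t^{k+1}$ on an outer face, and by \eqref{barrier} we can also take $t^{k+1}\geq t^k$. All $t^k$ are barriers. Parametrize the polygon through them by the sum of the coordinates. As $\rho\to0$, the polygons subconverge to a monotone Lipschitz path $t:[0,r]\to[0,r]^q$ of barriers, with $t(0)=0\neq t(r)$.

We claim that $t_i(r)>0$ if $i$ is of type $(-)$. Otherwise every step near $t(r)$ has $t_i^{k+1}=t_i^k+\rho$. Then $t_i$ has slope at least $1/q$ near $r$, which is absurd. Setting the coordinates of type $(+)$ to zero does not increase $\E$. So $\E$ takes a negative value in $[0,t(r)]$, and thus $\E(t(r))<0$. By \eqref{barrier} the deformation $\mu\mapsto\mu\vee t(rs)$ removes $c$.
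\end{proof}

\section{Preliminaries}\label{s:prel}

Fix any profile $c$. If $\omega\neq0$, the index $0$ takes part in all sums below, with $\varphi_0=\omega$, $B_0=1$ and $\eps_{i0}=\mu_i^\gamma$. In this case let $\phi_1,\dots,\phi_s$ be an orthonormal basis of $\ker(L-pK\omega^{p-1})$; otherwise let $s=0$. Our parameters are $\xi=(\beta,\xi_1,\dots,\xi_q)$ with $\beta\in\R^s$ and $\xi_i=(a_i,\mu_i)$. We write $\varphi_i=\varphi_{a_i,\mu_i}$, $B_i=B_{a_i,\mu_i}$ and
\[
\varphi=\sum\varphi_i,\qquad B=\sum B_i,\qquad \eps_i=\sum_{j\neq i}\eps_{ij},\qquad \|v\|_*=\sup\frac{|v|}{B}.
\]

The symbol $o(1)$ refers to $\xi\to c$, which means that $\beta$, $d(a_i,x_i)$, $\mu_i$ and $\eps_{ij}$ tend to $0$. Constants are uniform near $c$, and we pass to subsequences freely. Using local orthonormal frames, put $D_i^0=\mu_i\partial_{\mu_i}$ and $D_i^l=\mu_i\partial_{a_i^l}$. We measure variations of $\xi_i$ so that these are orthonormal. Convergence \emph{at scale $i$} means local convergence in measure in the variable $z$ of $\exp_{a_i}(\mu_iz)$. At scale $0$ it means convergence in measure on $M$. Finally $\langle z\rangle=1+|z|$, and $\theta=1$ for $n=3$, while $\theta=3/2$ for $n\geq4$.

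\begin{lemma}\label{l:green}
We have $\varphi_i\simeq L^{-1}B_i^p\simeq B_i$ and $\int B_i^pB_j\simeq\eps_{ij}$, so that $B_j/B_i\to0$ at scale $i$ for $j\neq i$. For $i\geq1$,
\begin{equation}\label{phiB}
\varphi_i=\alpha(a_i)B_i\big(1+O((\mu_i+d(a_i,\cdot))^\theta)\big).
\end{equation}
If $\vartheta$ is bounded and tends to $0$ at scale $i$, then
\[
L^{-1}(|\vartheta|B_i^p)=o(B_i)\ \text{ uniformly},\qquad \int|\vartheta|B_i^pB_j=o(\eps_{ij}).
\]
\end{lemma}

\begin{proof}
The interaction estimate is classical \cite{Ba1}. From $G\simeq d^{2-n}$ we get
\begin{equation}\label{conv}
L^{-1}\big((1+d(a_i,\cdot)/\mu_i)^tB_i^p\big)\simeq B_i\quad\text{for }0\leq t<2 .
\end{equation}
In normal coordinates at $a_i$, the kernel of $L^{-1}$ is the Euclidean one times $1+O(|x|^\theta+|y|^\theta)$. With \eqref{conv} this gives \eqref{phiB}. By \eqref{conv} the region $|z|>R$ contributes $O(B_i/R)$ to $L^{-1}(|\vartheta|B_i^p)$. By H\"older's inequality the region $|z|\leq R$ contributes $o(B_i)$, and the same argument covers $i=0$. Lastly $\int|\vartheta|B_i^pB_j\simeq\int L^{-1}(|\vartheta|B_i^p)B_j^p$.
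\end{proof}

Let $\mathcal L=-c_n\Delta-4n(n-1)pU^{p-1}$ on $\R^n$. Its quadratic form on $\dot H^1$ is negative on $U$ and non negative on $U^\perp$. Its kernel is spanned by $\zeta^0=-\gamma U-z\cdot\nabla U$ and $\zeta^l=-\partial_lU$, see \cite{Rey}. Fix once and for all $\psi^0,\dots,\psi^n\in C_c^\infty(\{|z|<1\})$, the first even and the others odd, with $\int U\psi^l=0$ and $\int\zeta^k\psi^l=\delta_{kl}$. Consider the model problem
\begin{equation}\label{model}
\mathcal LV=f+\ell\cdot\psi,\qquad\int V\psi=0,\qquad V\to0\text{ at infinity}.
\end{equation}
For $f=0$ it has only the solution $(V,\ell)=0$. Indeed, iteration gives $V=O(\langle z\rangle^{2-n})$, testing with $\zeta^l$ gives $\ell=0$, and then $V=0$. By the Fredholm alternative, if $0<t<n-2$ and $f=O(\langle z\rangle^{-t-2})$, there is a unique solution, and $V=O(\langle z\rangle^{-t})$.

Define smooth functions $\psi_i^l=O(B_i^p)$ on $M$ by
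\[
\int u\psi_i^l=\int_{\R^n}\mu_i^\gamma u(\exp_{a_i}\mu_iz)\psi^l(z)\,dz\quad(i\geq1),\qquad
\psi_0^k=L\big(\phi_k-\beta_k\omega/\|\omega\|^2\big).
\]
Let $\psi_\xi$ denote the whole collection and put $H_\xi=\{u\in H:\int u\psi_\xi=0\}$. The Gram matrix of the $L^{-1}\psi_\xi$ is uniformly invertible, and $\int\varphi\psi_\xi\to0$.

\begin{lemma}\label{l:form}
The form $I''(\varphi)$ is uniformly non degenerate on $H_\xi$, with index $q+m(J,\omega)+1$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be spanned by $\varphi_1,\dots,\varphi_q$ and the negative space of $I''(\omega)$. It has the stated dimension, lies within $o(1)$ of $H_\xi$, and the form is uniformly negative on it. It suffices to prove uniform positivity on $H_\xi\cap\mathcal N^\perp$.

Take unit vectors $v$ in this space, and let $v_i$ be their rescaled weak limits at the various scales. The scales are asymptotically orthogonal, so $\sum\|v_i\|^2\leq1$. As $\varphi^{p-1}-\sum\varphi_i^{p-1}\to0$ in $L^{n/2}$, the term $p\int K\varphi^{p-1}v^2$ tends to the sum of the corresponding terms for the $v_i$. Each $v_i$ lies in a fixed closed subspace, which is orthogonal to the negative space of the limit form and meets its kernel trivially. That form is a compact perturbation of the scalar product, hence coercive there. So the limit of $p\int K\varphi^{p-1}v^2$ is at most a constant less than $1$.
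\end{proof}

\begin{proposition}\label{p:red}
For $\xi$ near $c$ there is exactly one solution $(u_\xi,\ell)$ of
\begin{equation}\label{proj}
Lu-Ku^p=\sum_i\ell_i\cdot\psi_i,\qquad u\in H_\xi,
\end{equation}
with $\|u-\varphi\|_*+|\ell|$ below a small fixed constant. It is smooth in $\xi$, and $\|u_\xi-\varphi\|_*+\|u_\xi-\varphi\|+|\ell|\to0$. Moreover
\[
\|D_i^lu_\xi\|_*+\|D_i^lu_\xi\|\lesssim1,\qquad D_i^l\ell_i\to0,\qquad \mu_i^\gamma D_i^lu_\xi\to\alpha(x_i)\zeta^l\ \text{ at scale }i .
\]
\end{proposition}

\begin{proof}
Equip $C^0(M)$ with $\|\cdot\|_*$ and let
\[
\Phi(u,\ell)=\Big(u-L^{-1}(Ku^p+\ell\cdot\psi_\xi),\ \int u\psi_\xi\Big).
\]
On a small fixed ball around $\varphi$ we have $u\simeq B$. So $\Phi$ is analytic there, with uniform bounds on each derivative. The function $(K\varphi^p-L\varphi)/\sum B_i^p$ is bounded and tends to $0$ at every scale. Hence $\Phi(\varphi,0)\to0$ by Lemma \ref{l:green}.

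The differential $d\Phi(\varphi,0)$ is Fredholm of index zero, and we claim that it is uniformly invertible. Suppose $\|v\|_*+|\ell|=1$ and $d\Phi(v,\ell)=(y,y')\to0$. Then $v'=v-y$ satisfies
\[
Lv'-pK\varphi^{p-1}v'=pK\varphi^{p-1}y+\ell\cdot\psi_\xi,\qquad \int v'\psi_\xi\to0 .
\]
Lemma \ref{l:form} gives $\|v'\|+|\ell|\to0$. So $v/B\to0$ at every scale, and $v'=L^{-1}(pK\varphi^{p-1}v+\ell\cdot\psi_\xi)=o(B)$ by Lemma \ref{l:green}. This is a contradiction.

The implicit function theorem now gives everything except the last two limits; the bounds in $H$ follow from the equation. The definition of $\psi_i$ shows that
\begin{equation}\label{jac}
\int u_\xi D_i^l\psi_i^k\longrightarrow-\alpha(x_i)\delta_{kl}.
\end{equation}
Differentiate \eqref{proj} and pass to the limit at scale $i$. The limit of $(\mu_i^\gamma D_i^lu_\xi-\alpha(x_i)\zeta^l,\,D_i^l\ell_i)$ solves \eqref{model} with $f=0$, so it vanishes.
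\end{proof}

We define the reduced energy $F$ and record its derivatives:
\begin{equation}\label{F}
F(\xi)=\J(u_\xi)=I(u_\xi)=\frac1n\int Ku_\xi^{p+1},\qquad D_i^lF=-\ell_i\cdot\int u_\xi D_i^l\psi_i .
\end{equation}
For $\omega=0$, critical points of $F$ give solutions of \eqref{eq}, by \eqref{jac}.

Every $u\in\Sigma$ near $c$ is a positive multiple of
\begin{equation}\label{fibre}
u_\xi+v,\qquad v\in H_\xi\cap u_\xi^\perp\ \text{ small}.
\end{equation}
Here $\xi=\xi(u)$ is smooth, and unique up to relabelling bubbles at the same point. Indeed, $\int u\psi_0=0$ determines $\beta$ explicitly, and by \eqref{jac} the implicit function theorem solves $\int u\psi_i=0$ for $\xi_i$. Local uniqueness suffices, because two bubble representations of one function have parameters at distance $o(1)$ after relabelling, cf.\ \cite{BC88}.

For $v\in H_\xi$ we have $I''(u_\xi)[u_\xi,v]=(1-p)\langle u_\xi,v\rangle$. So $v=0$ is a critical point of $\J$ on the fibre \eqref{fibre}, with Hessian $I''(u_\xi)$. By Lemma \ref{l:form} it is uniformly non degenerate, of index $q+m(J,\omega)$.

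Two special cases get their own notation. For the profile $\omega$ we write $(\omega_\beta,\ell_0^*)$ for the solution of \eqref{proj}, and $f(\beta)=I(\omega_\beta)-I(\omega)$. These are real analytic in $\beta$, and linearizing at $\beta=0$ gives
\begin{equation}\label{om}
\omega_\beta=\omega+\sum\beta_k\phi_k+O(|\beta|^2),\qquad\ell_0^*=O(|\beta|^2).
\end{equation}
For the profile $\delta_{x_i}$ we write $(Z_i,\ell_i^*)$ for the solution and $E(a_i,\mu_i)$ for the reduced energy. Estimating $\Phi(\varphi_i,0)$ by \eqref{phiB} and \eqref{conv}, we find
\begin{equation}\label{Z}
\|Z_i-\varphi_i\|_*+|\ell_i^*|+|D_i^lE|\lesssim\mu_i|\nabla K(a_i)|+\mu_i^\theta ,
\end{equation}
where the weight in $\|\cdot\|_*$ is $B_i$.

The next estimate has no error term besides the interactions of the $i$-th bubble. Let $S_i$ be the set of $j\geq1$ with $x_j=x_i$ and $\mu_j<\mu_i$.

\begin{proposition}\label{p:grad}
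For $i\geq1$ and $0\leq l\leq n$,
\[
D_i^l\big(F-E(\xi_i)\big)=-\delta_{l0}\,\gamma\, b(x_i)\mu_i^\gamma\sum_{j\neq i,\ j\notin S_i}\varphi_j(a_i)+O\Big(\sum_{j\in S_i}\eps_{ij}\Big)+o(\eps_i),
\]
and $\mu_i^\gamma\varphi_j(a_i)\simeq\eps_{ij}$ for the terms of the first sum.
\end{proposition}

\begin{proof}
Write $u=u_\xi$, $Z=Z_i$, $D=D_i^l$, $w=u-Z$ and $\mathfrak m=\int B_i^p|w|$. Then $\int w\psi_i=0$ and
\begin{equation}\label{w}
Lw-pKZ^{p-1}w=\mathcal R+(\ell_i-\ell_i^*)\cdot\psi_i,\qquad
\mathcal R=K(u^p-Z^p-pZ^{p-1}w)+\sum_{j\neq i}\ell_j\cdot\psi_j .
\end{equation}
Fix a small $\rho>0$. Where $\sum_{j\neq i}B_j\leq\rho B_i$ we have $|w|\lesssim\rho B_i$, so the first term of $\mathcal R$ is $O(\rho B_i^{p-1}|w|)$ there. The rest of $\mathcal R-\sum_{j\neq i}L\varphi_j$ equals $\vartheta\sum_{j\neq i}B_j^p$, where $|\vartheta|\leq C_\rho$ and $\vartheta\to0$ at every scale $j\neq i$. As $\rho$ is arbitrary, Lemma \ref{l:green} gives
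\begin{equation}\label{R}
\int\Big|\mathcal R-\sum_{j\neq i}L\varphi_j\Big|B_i=o(\mathfrak m+\eps_i).
\end{equation}

We bound $\mathfrak m$ by duality. For continuous $k$ with $|k|\leq B_i^p$, the linear theory for one bubble provides $\chi=O(B_i)$ with $L\chi-pKZ^{p-1}\chi=k+\ell'\cdot\psi_i$ and $\int\chi\psi_i=0$. Then $\int kw=\int\mathcal R\chi$. So $\mathfrak m\lesssim\int|\mathcal R|B_i$, and \eqref{R} yields $\mathfrak m\lesssim\eps_i$.

Now test \eqref{w} with $DZ$. The left side gives $\int wD(\ell_i^*\cdot\psi_i)=\ell_i^*\cdot\int wD\psi_i=o(\eps_i)$. From \eqref{F} and $\int Z\psi_i=0$ we conclude
\[
D(F-E)=(\ell_i-\ell_i^*)\cdot\int\psi_iDZ-\ell_i\cdot\int wD\psi_i=-\sum_{j\neq i}\int\varphi_j\,L(DZ)+o(\eps_i).
\]
Since $L(DZ)=O(B_i^p)$, the $j$-th integral is $O(\eps_{ij})$. If $j\geq1$ and $j\notin S_i$, then $\mu_i=o(\mu_j+d(a_i,a_j))$. Hence $\mu_i^\gamma\varphi_j(a_i)\simeq\eps_{ij}$, and $\varphi_j/\varphi_j(a_i)\to1$ at scale $i$. Both statements hold for $j=0$ as well. By Lemma \ref{l:green} and Proposition \ref{p:red} the integral then equals
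\[
\mu_i^\gamma\varphi_j(a_i)\,K(x_i)\alpha(x_i)^p\int pU^{p-1}\zeta^l+o(\eps_{ij}).
\]
Finally $\int pU^{p-1}\zeta^l=\delta_{l0}\gamma\int U^p$.
\end{proof}

\begin{lemma}\label{l:smooth}
Let the $x_i$ be distinct. Then every derivative of $F$ in $(\beta,a,\log\mu)$ is bounded. Moreover $F$ extends continuously to $\mu_i\geq0$, and on $\mu_i=0$ it is $h(a_i)$ plus the reduced energy of $c-\delta_{x_i}$.
\end{lemma}

\begin{proof}
Pull back \eqref{proj} by diffeomorphisms of $M$ which depend smoothly on $a$ and send $\exp_{x_i}z$ to $\exp_{a_i}z$ for small $z$. The bubbles are then centred at the fixed points $x_i$, while $g$ and $K$ depend smoothly on $a$. The $a$-derivatives of $L^{-1}$ are pseudodifferential operators of order $-2$, so their kernels are $O(d^{2-n})$. Thus all derivatives of the pulled back map $\Phi$ in $(u,\ell,\beta,a,\log\mu)$ are uniformly bounded. The same follows for its zero and, by \eqref{F}, for $F$.

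Now let $\mu_i\to0$ for $i$ in some set $S$, while the $a_i$ converge and the remaining parameters tend to $\xi'$. As in Proposition \ref{p:red}, $\Phi$ tends to $0$ at $u_{\xi'}+\sum_{i\in S}\varphi_i$, taken with the multipliers of $u_{\xi'}$. So this function is within $o(B)$ of $u_\xi$, and \eqref{F} gives the claim.
\end{proof}

We shall often use \emph{interpolation}: if a function has bounded derivatives of all orders and is $O(t)$ on a ball of fixed size, then its derivatives are $O(t^{1-\delta})$ on a smaller ball, for every $\delta>0$. In particular the derivatives of $F$ tangential to a face are continuous up to that face.

\begin{proposition}\label{p:exp}
There are smooth functions $E_k$, determined by finite jets of $g$ and $K$, such that
\[
E(a,\mu)=h(a)+\sum_{2\leq2k<n-2}E_k(a)\mu^{2k}+O(\mu^{n-2-\delta})
\]
for all $\delta>0$. The expansion may be differentiated in $a$ and $\log\mu$. For $n\geq5$ and $\nabla K(x)=0$,
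\begin{equation}\label{k1}
E_1(x)=-\frac{\alpha(x)^{p+1}\Delta K(x)}{2n(p+1)}\int|z|^2U^{p+1}.
\end{equation}
\end{proposition}

\begin{proof}
In the variable $z$, the coefficients of \eqref{proj} are smooth functions of $\mu z$, and the scalar curvature carries a factor $\mu^2$. We solve \eqref{proj} formally, to all orders below $\gamma$, by
\[
W=\alpha(a)U+\sum_{1\leq j<\gamma}\mu^jW_j .
\]
Inductively, $W_j$ solves \eqref{model} with a right side which is $O(\langle z\rangle^{j-n+\delta})$ for all $\delta>0$. Hence $W_j=O(\langle z\rangle^{j+2-n+\delta})$, with the corresponding bounds on derivatives. The symmetry $(\mu,z)\mapsto(-\mu,-z)$ shows that $W_j$ has the parity of $j$.

Cut off $W$ at $|z|\simeq R=\mu^{\delta'-1}$, with $\delta'>0$ small. On the support, $W/U\to\alpha(a)$ uniformly. The resulting function $\tilde W$ lies in $H_\xi$. It solves \eqref{proj} up to $O(\mu^{\gamma-\delta}\langle z\rangle^{-(n+2)/2})$ and an error $O(R^{-n})$ on $|z|\simeq R$. Both are $O(R^{-\gamma})$ in $L^{2n/(n+2)}$. Lemma \ref{l:form} gives $\|Z-\tilde W\|\lesssim R^{-\gamma}$, and so $E=I(\tilde W)+O(R^{2-n})$.

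The coefficient of $\mu^k$ in the energy density of $W$ is $O(\langle z\rangle^{2-2n+k+\delta})$ and has the parity of $k$. It is integrable for $k<n-2$, and the Taylor remainder is $O(\mu^{n-2}\langle z\rangle^{\delta-n})$. This proves the expansion, and interpolation allows us to differentiate it.

If $\nabla K(x)=0$, then $W_1=0$, and $W_2$ does not contribute at order $\mu^2$ because $\alpha U$ is critical. So $E_1(x)$ is read off from the test function $\alpha U$. The terms with $R_g(x)$ cancel by Aubin's computation \cite{Au}, and the term from $K$ is \eqref{k1}.
\end{proof}

Let $x$ be a critical point of $K$. Since $h$ is a positive multiple of $K^{-\gamma}$, the point $x$ is a non degenerate critical point of $h$, of index $n-m(K,x)$. So $E(\cdot,\mu)$ has a unique critical point $a_x(\mu)$ near $x$, and we set
\[
e_x(\mu)=E(a_x(\mu),\mu)-h(x).
\]
Proposition \ref{p:exp} gives \eqref{ex}, which may be differentiated, with $\kappa_1=E_1(x)$. For $n=6$ we have $\alpha=120/K$, $\int|z|^2U^3=|S^5|/40$ and $\int U^2=|S^5|/6$, whence $T=-\Delta K/(2K^2)$. We also obtain
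\begin{gather}
\frac{\mu e_x'(\mu)}{\gamma b(x)\mu^\gamma}\to T(x),\qquad d(a,x)\lesssim|\nabla_aE|+\mu^{\min(2,\,n-2-\delta)},\label{ax}\\
\mu\partial_\mu E=\mu e_x'(\mu)+o(\mu|\nabla_aE|)\qquad\text{if }n\geq4.\label{dE}
\end{gather}
For the last relation we used $|\nabla_aE|\simeq d(a,a_x(\mu))$ and $\nabla_a\mu\partial_\mu E=o(\mu)$.

\section{Flow construction}\label{s:flow}

Let $c$ satisfy one of (i)--(iv) of Theorem \ref{t:simple} at the point $x$, and let $1,\dots,k$ be the indices with $x_i=x$. We shall move only $\xi_1,\dots,\xi_k$. Put
\[
N=\sum_{i\leq k}\big(d(a_i,x)^2+\mu_i^2\big)^n+\sum_{i<j\leq k}\eps_{ij},\qquad P=-\sum_{i\leq k}\log\mu_i .
\]
The function $N$ measures the distance from $c$, and an upper bound on $P$ prevents concentration.

\begin{lemma}\label{l:nobalance}
There is $s_0>0$ such that for $\xi$ near $c$, $0\leq s\leq s_0$ and $\tau\geq0$, the differential of $F+sN+\tau P$ in $(\xi_1,\dots,\xi_k)$ does not vanish.
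\end{lemma}

\begin{proof}
Otherwise it vanishes along a sequence with $\xi\to c$, $s\to0$ and $\mu_1\geq\dots\geq\mu_k$. Put $g_i=|\nabla_aE(\xi_i)|$, so that $g_i\simeq1$ if $\nabla K(x)\neq0$. By this or by \eqref{ax}, $|D_i^lN|\lesssim\mu_ig_i+\mu_i^n+\eps_i$. Proposition \ref{p:grad} for $l\geq1$ gives
\begin{equation}\label{bal-a}
\mu_ig_i\lesssim\eps_i+\mu_i^n,\qquad\text{and}\qquad\mu_1g_1=o(\eps_1+\mu_1^n)\ \text{ if }k=1 .
\end{equation}
For $l=0$ it then gives
\begin{equation}\label{bal-mu}
\tau+\gamma b(x)\mu_i^\gamma\sum_{j\neq i,\ j\notin S_i}\varphi_j(a_i)=D_i^0E(\xi_i)+O\Big(\sum_{i<j\leq k}\eps_{ij}\Big)+o(\eps_i+\mu_i^n).
\end{equation}
Since $\eps_{ij}\leq\eps_j$, descending induction on $i$ yields
\begin{equation}\label{cascade}
\tau+\eps_i\lesssim\sum_{i\leq j\leq k}\big(D_j^0E(\xi_j)\big)_++\mu_i^n .
\end{equation}
By \eqref{Z} and Proposition \ref{p:exp} we therefore have $\eps_i\lesssim\mu_i$, and $\eps_i\lesssim\mu_i^{7/4}$ if $n\geq4$.

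If $n=3$ and $k\geq2$, this contradicts $\eps_{12}\gg(\mu_1\mu_2)^{1/2}\geq\mu_2$. So $k=1$ or $n\geq4$, and in both cases \eqref{bal-a} gives $g_1\to0$. Thus $x$ is a critical point of $K$. For $n\geq4$, by \eqref{dE} and \eqref{bal-a}, we may now replace $D_j^0E(\xi_j)$ by $\mu_je_x'(\mu_j)$ in \eqref{bal-mu} and \eqref{cascade}.

Suppose $k\geq2$. From \eqref{ax} and \eqref{bal-a} we get $d(a_i,x)\lesssim\mu_i^{3/4}$, and hence
\[
\eps_2\geq\eps_{12}\gtrsim(\mu_2\mu_1^{-1/2})^\gamma\gg\mu_2^\gamma .
\]
By \eqref{cascade} this forces $T(x)=+\infty$, that is, $\mu e_x'(\mu)\simeq\mu^m$ for some $2\leq m<\gamma$. Then $\tau+\eps_i\lesssim\mu_i^m$, and so $d(a_i,x)\lesssim\mu_i$. As $\eps_{12}\to0$, we must have $\mu_2=o(\mu_1)$. Consequently
\[
\tau+\eps_1\lesssim\mu_2^m+\mu_1^\gamma=o(\mu_1^m).
\]
But \eqref{bal-mu} for $i=1$ gives $\mu_1^m\lesssim\tau+\eps_1$, a contradiction.

So $k=1$. Then \eqref{bal-mu} shows that $\mu_1e_x'(\mu_1)\geq-o(\mu_1^n)$ for $n\geq4$, which excludes (iv). If $\omega\neq0$, divide \eqref{bal-mu} by $\gamma b(x)\mu_1^\gamma$ to obtain $\omega(x)\leq T(x)$. For $n=3$ this uses $D_1^0E=O(\mu_1)$ and $T=0$. This excludes (iii), and no case remains.
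\end{proof}

\begin{proof}[Proof of Theorem \ref{t:simple}]
By Lemma \ref{l:nobalance}, the convex hull of $dF$, $d(F+s_0N)$ and $dP$, taken in the variables $\xi_1,\dots,\xi_k$, does not contain $0$. Separation and a partition of unity give a smooth vector field $w(\xi)$ in these variables, invariant under relabelling, with
\[
dF\,w<0,\qquad d(F+s_0N)\,w<0,\qquad dP\,w<0 .
\]
Multiplying by a positive function, we may assume that $|w|\leq\rho$ and $|w|^2\leq\rho\,|dF\,w|$ for a small constant $\rho$.

For $u\in\Sigma$ near $c$ let $\xi=\xi(u)$ and $v=u-u_\xi/\|u_\xi\|$, and let $\Pi$ be the orthogonal projection onto $H_\xi$. Define $W(u)\in H_\xi^\perp$ by $\int W\psi_\xi=-\int u\,\partial_w\psi_\xi$. Then $\|W\|\simeq|w|$ by \eqref{jac}. Consider
\[
\partial_tu=A(u)=-\Pi\nabla\J(u)+W(u).
\]
This field is locally Lipschitz, and $\dot\xi=w$ by construction. Both of its terms are orthogonal to $u\in H_\xi$, so the norm is preserved.

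To see that positivity is preserved, note that $\nabla\J(u)=t_u^2u-t_u^{p+1}L^{-1}(Ku_+^p)$ with $t_u\simeq1$. Since $t_uu$ is close to $\varphi$ in $H$, we have $\int_{d(a_i,\cdot)<\mu_i}u_+^p\gtrsim\mu_i^\gamma$, and $\int u_+^p\gtrsim1$ if $\omega\neq0$. Hence $L^{-1}(Ku_+^p)\gtrsim B$. The terms $W$ and $(1-\Pi)\nabla\J$ are combinations of the $L^{-1}\psi_\xi=O(B)$ with small coefficients. Therefore $A(u)\geq-t_u^2u$, and the flow preserves $X$.

Non degeneracy on the fibres gives $\|\Pi\nabla\J(u)\|\simeq\|v\|$, and \eqref{F} gives $\J'(u)W(u)=dF\,w+O(\|v\||w|)$. Thus, for small $\rho$,
\begin{equation}\label{decay}
-\partial_t\J(u)\gtrsim\|v\|^2+|dF\,w|\gtrsim\|v\|\,\|A(u)\| .
\end{equation}

Given $\U$, choose $0<\epsilon\ll r_1^2\ll r\ll1$ and consider flow lines that start in a very small neighbourhood $\V$. They stay in $\U$ as long as $N\leq r$ and $\|v\|\leq r_1$. They cannot remain in this region forever. Indeed, $P$ decreases, so $\xi$ stays in a compact set, and there $|dF\,w|$ is bounded below. If a flow line leaves through $N=r$, then
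\[
\J\leq F+Cr_1^2\leq\sigma+\epsilon-s_0r+Cr_1^2<\sigma-\epsilon .
\]
If it leaves through $\|v\|=r_1$, then by \eqref{decay} the passage from $r_1/2$ to $r_1$ has cost at least a fixed multiple of $r_1^2$, and again $\J<\sigma-\epsilon$. As $\J$ decreases strictly, the time at which the level $\sigma-\epsilon$ is reached is continuous on $\V$. Stopping the flow at this time removes $c$.
\end{proof}

\section{Simple profiles}\label{s:simple}

From now on $c$ is simple, and we write $\partial_i=\mu_i\partial_{\mu_i}$. By Lemma \ref{l:smooth} and interpolation, $F\to I(\omega_\beta)+\sum h(a_i)$ smoothly as $\mu\to0$. So $F$ has a unique critical point $a(\beta,\mu)$ with respect to $a$, and we define
\[
\E(\beta,\mu)=F(\beta,a(\beta,\mu),\mu)-\sigma .
\]
This function is continuous up to the faces. On $\mu_i=0$ it is the corresponding function for $c-\delta_{x_i}$, and in particular $\E(\beta,0)=f(\beta)$.

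\begin{proposition}\label{p:morse}
Near $c$ the functional has the form \eqref{nf}, with this $\E$ and $\iota=m(J,\omega)+\nu$.
\end{proposition}

\begin{proof}
We use the Morse lemma for $C^2$ functions on the fibres \eqref{fibre}. Join $\J(u_\xi+v)-F(\xi)$ to its quadratic part by a linear homotopy $j_t$, and integrate $\dot v=-(\partial_tj_t)\nabla j_t/\|\nabla j_t\|^2$. The Hessian is uniformly continuous and uniformly non degenerate, so this field is $o(\|v\|)$ as $v\to0$, uniformly in $\xi$. We obtain homeomorphisms on balls of a fixed size, continuous in $\xi$, which turn $\J$ into $F(\xi)+\frac12I''(u_\xi)[v,v]$.

The positive and negative spectral bundles are trivial, because the parameter space is contractible. The negative one has rank $q+m(J,\omega)$. The Morse lemma in $a$ then contributes $\sum(n-m(K,x_i))$ further negative squares.
\end{proof}

\subsection{Non zero weak limits}

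At the threshold we need one more order in the expansion of the energy.

\begin{lemma}\label{l:neck}
Let $n\geq6$ and $\omega\neq0$. Then
\[
\E=f(\beta)+\sum_i\big(e_{x_i}(\mu_i)-b(x_i)\omega_\beta(x_i)\mu_i^\gamma\big)+\Theta+O(|\beta|^2|\mu|^\gamma)+o(|\mu|^{\gamma+1}),
\]
where $\Theta=0$ for $n=6$ and $\Theta\gtrsim|\mu|^{\gamma+1}$ for $n\geq7$.
\end{lemma}

\begin{proof}
Sums run over $i\geq1$. Integrating Proposition \ref{p:grad} gives $F-I(\omega_\beta)-\sum E(\xi_i)=O(|\mu|^\gamma)$. By interpolation its $a$-gradient is $O(|\mu|^{\gamma-1/4})$. At $a=a(\beta,\mu)$ we thus have $d(a_i,a_{x_i}(\mu_i))\lesssim|\mu|^{\gamma-1/4}$. Since $\gamma\geq2$, it follows that
\[
d(a_i,x_i)=o(|\mu|),\qquad E(\xi_i)=h(x_i)+e_{x_i}(\mu_i)+o(|\mu|^{\gamma+1}).
\]

Let $\bar u=\omega_\beta+\sum Z_i$. As $p\leq2$, it solves the equation in \eqref{proj}, with multipliers $\ell^*$, up to $O(\sum B_i^{p/2})$. The squared $L^{2n/(n+2)}$ norm of this error is $O(|\mu|^{\gamma+2-\delta})$. Also $\int\bar u\psi_\xi=O(|\mu|^\gamma)$. So $\|u_\xi-\bar u\|^2=o(|\mu|^{\gamma+1})$ by Lemma \ref{l:form}, and
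\[
F=I(\bar u)+O(|\ell^*||\mu|^\gamma)+o(|\mu|^{\gamma+1}).
\]
Here $|\ell^*|=O(|\beta|^2)+o(|\mu|)$ by \eqref{om} and \eqref{Z}.

The terms of $I(\bar u)$ which involve two bubbles are bounded by $\int B^{p-1}B_iB_j=O(|\mu|^{2\gamma})$. Moreover $I'(\omega_\beta)Z_i=O(|\beta|^2\mu_i^\gamma)$. Up to the admitted errors, therefore,
\[
I(\bar u)=I(\omega_\beta)+\sum\Big(E(\xi_i)-\int K\omega_\beta Z_i^p\Big)+\Theta,\qquad \Theta=\sum\int K\Psi(\omega_\beta,Z_i),
\]
where
\[
\Psi(s,t)=s^pt+st^p-\frac{(s+t)^{p+1}-s^{p+1}-t^{p+1}}{p+1}.
\]
By \eqref{phiB}, \eqref{Z} and radial symmetry, $\int K\omega_\beta Z_i^p=b(a_i)\omega_\beta(a_i)\mu_i^\gamma+o(\mu_i^{\gamma+1})$.

The function $\Psi$ vanishes on the axes, and $\partial_s\partial_t\Psi=p(s^{p-1}+t^{p-1}-(s+t)^{p-1})$. So $\Psi=0$ for $p=2$ and $\Psi>0$ for $p<2$. In the second case the annulus $d(a_i,\cdot)\simeq\sqrt{\mu_i}$, where $Z_i\simeq1$, contributes at least a multiple of $\mu_i^{n/2}=\mu_i^{\gamma+1}$.
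\end{proof}

\begin{proof}[Proof of Theorem \ref{t:mixed}]
(i) Since $T(x_i)>0$, we have $n\geq6$. At $a(\beta,\mu)$, Proposition \ref{p:grad} gives $\mu_i|\nabla_aE(\xi_i)|=o(\mu_i^\gamma)$. With \eqref{dE} and \eqref{ax} it then gives
\[
\partial_i\E=\mu_ie_{x_i}'(\mu_i)-\gamma b(x_i)\big(\omega(x_i)+o(1)\big)\mu_i^\gamma>0 .
\]
Apply Proposition \ref{p:morse} and Lemma \ref{l:shift} to $c$ and to $\omega$. The function $f$ is the same for both, and the values of $\iota$ differ by $\nu\geq1$.

(ii) Necessity is Theorem \ref{t:simple}. Suppose $\omega(x_i)\leq T(x_i)$ for all $i$, so that $n\geq7$. Where the inequality is strict, $e_{x_i}(\mu)\geq b(x_i)\omega(x_i)\mu^\gamma$ for small $\mu$. Where equality holds, $\gamma\geq4$ is an even integer, and \eqref{ex} gives $e_{x_i}(\mu)-b(x_i)\omega(x_i)\mu^\gamma=O(\mu^{\gamma+2})$. There is no variable $\beta$. Hence $\E\geq0$ by Lemma \ref{l:neck}, and Lemma \ref{l:groups} applies.
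\end{proof}

\subsection{Zero weak limits}

Let $\omega=0$, so that $\eps_{ij}\simeq\mu_i^\gamma\mu_j^\gamma$. The following estimate requires no relation between the widths.

\begin{proposition}\label{p:sub}
For $i\neq j$ we have $\partial_i\partial_j\E=-(\gamma^2+o(1))\Gamma_{ij}\mu_i^\gamma\mu_j^\gamma$.
\end{proposition}

\begin{proof}
Write $u=u_\xi$ and $u_j=\partial_ju$.

\emph{Step 1: a finer linear estimate.} For $k\neq j$ and bounded $\vartheta$ we have
\begin{equation}\label{fine}
L^{-1}(|\vartheta|B_k^{p-1}B_j)\lesssim B_j .
\end{equation}
The left side is $o(B_j)$ away from $x_k$, and it is $o(B_j)$ everywhere if $\vartheta\to0$ at scale $k$. Indeed, away from $x_k$ we have $B_k^{p-1}\lesssim\mu_k^2$, and $L^{-1}B_j\lesssim B_j$. Near $x_k$ we have $B_j\simeq\mu_j^\gamma\simeq\min B_j$ and $B_k^{p-1}\simeq\mu_k^{-2}\langle z\rangle^{-4}$. It remains to note that $\int B_k^{p-1}\to0$ and $\int_{|z|>R}|z'-z|^{2-n}\langle z\rangle^{-4}dz\lesssim (1+R)^{-2}$, uniformly in $z'$.

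With $\eps_{jj}=1$, put
\[
\|(v,\ell)\|_j=\sup\frac{|v|}{B_j}+\sum_k\frac{|\ell_k|}{\eps_{jk}} .
\]
By \eqref{fine} and $\eps_{jk}B_k\lesssim B_j$, the differential $d\Phi$ at $u$ is bounded in this norm. We claim that it is uniformly invertible.

Suppose $\|(v,\ell)\|_j=1$ and $\|d\Phi(v,\ell)\|_j\to0$. Invertibility in $\|\cdot\|_*$ shows that $\ell_j\to0$ and that $v/B_j\to0$ at scale $j$. So $L^{-1}(B_j^{p-1}|v|)=o(B_j)$. Now let $k\neq j$ and pass to the limit at scale $k$ in
\begin{equation}\label{rep}
v=L^{-1}(pKu^{p-1}v+\ell\cdot\psi_\xi)+o(B_j).
\end{equation}
By the remarks after \eqref{fine} the other scales do not contribute. So the limit of $(v/\mu_j^\gamma,\ \ell_k/(\mu_j\mu_k)^\gamma)$ solves \eqref{model} with $f=0$, and it vanishes. Then \eqref{rep} gives $v=o(B_j)$, and $\ell_k=o(\eps_{jk})$ for all $k$. This is a contradiction.

The derivative $\partial_j\Phi$ is bounded in $\|\cdot\|_j$. Hence $u_j=O(B_j)$ and $\partial_j\ell_k=O(\eps_{jk})$. After the pull back of Lemma \ref{l:smooth}, all $a$-derivatives of $d\Phi$ and $\partial_j\Phi$ are bounded in this norm too. So the same estimates hold for all $a$-derivatives of $u_j$ and $\partial_j\ell_k$. By \eqref{F},
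\begin{equation}\label{Fij}
\partial_i\partial_jF=-\partial_j\ell_i\cdot\int u\,\partial_i\psi_i-\ell_i\cdot\int u_j\partial_i\psi_i ,
\end{equation}
and thus $\partial_i\partial_jF$ and its $a$-derivatives are $O(\eps_{ij})$.

\emph{Step 2: the leading term.} By \eqref{Fij} and \eqref{jac}, $\partial_i\partial_jF=\alpha(x_i)\partial_j\ell_i^0+o(\eps_{ij})$. Test the equation
\[
Lu_j-pKu^{p-1}u_j=\sum_k\partial_j\ell_k\cdot\psi_k+\ell_j\cdot\partial_j\psi_j
\]
with $Y_i=\partial_i\varphi_i$. Since $\ell_j,\partial_j\ell_j\to0$, the right side also gives $\alpha(x_i)\partial_j\ell_i^0+o(\eps_{ij})$. Therefore
\[
\partial_i\partial_jF+\langle Y_i,Y_j\rangle=\int\big(u_jLY_i+Y_iLY_j-pKu^{p-1}u_jY_i\big)+o(\eps_{ij}).
\]
The integrand is $\vartheta B_iB_j\sum_kB_k^{p-1}$, where $\vartheta$ is bounded and, by Proposition \ref{p:red}, tends to $0$ at the scales $i$ and $j$. The terms $k=i,j$ are $o(\eps_{ij})$ by Lemma \ref{l:green}. The others are $o(\eps_{ij})$ because $\int B_k^{p-1}\to0$ near $x_k$ and $B_k\to0$ elsewhere. Finally $\mu_i^{-\gamma}LY_i$ concentrates at $x_i$ with total mass $\gamma b(x_i)$, so
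\[
\langle Y_i,Y_j\rangle=(\gamma^2+o(1))\Gamma_{ij}\mu_i^\gamma\mu_j^\gamma .
\]

\emph{Step 3: elimination of $a$.} On the face $\mu_i=0$, the function $F-h(a_i)$ does not depend on $a_i$. Integrating the bounds of Step 1 from the faces, we find for $i\neq j$
\[
\nabla_{a_i}\partial_jF=O(\eps_{ij}),\qquad\nabla_{a_i}\nabla_{a_j}F=O(\eps_{ij}),\qquad\text{while}\quad\nabla_{a_i}\partial_iF=o(1).
\]
By a Neumann series, the off diagonal blocks of $(\nabla_a^2F)^{-1}$ are $O(\eps_{kl})$, and the diagonal ones are bounded. Hence every term of the sum in
\[
\partial_i\partial_j\E=\partial_i\partial_jF-\sum_{k,l}\nabla_{a_k}\partial_iF\cdot(\nabla_a^2F)^{-1}_{kl}\,\nabla_{a_l}\partial_jF
\]
is $o(\mu_i^\gamma\mu_j^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:zero}]
By Proposition \ref{p:sub} the mixed derivatives of $\E$ are negative, so $\E$ is submodular. Integrating from the faces gives
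\begin{equation}\label{diE}
\partial_i\E=\mu_ie_{x_i}'(\mu_i)-(\gamma+o(1))\mu_i^\gamma\sum_{j\neq i}\Gamma_{ij}\mu_j^\gamma,
\end{equation}
and then \eqref{Eexp}. By \eqref{ax} the index $i$ is of type $(+)$ if $T(x_i)>0$, and of type $(-)$ if $T(x_i)\leq0$. The criterion and the index now follow from Proposition \ref{p:morse} and Lemmas \ref{l:lattice} and \ref{l:groups}.

If only (ii) holds, the minimizers in the traps are non zero and tend to $0$. A subsequence of them lies in one open face $\{\mu_i>0\Leftrightarrow i\in S\}$. They give critical points of the reduced energy of $\sum_{i\in S}\delta_{x_i}$, hence solutions of \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) If all leading coefficients are positive, then $\sum e_{x_i}(\mu_i)\gtrsim|\mu|^{n-3}$, and $\E\geq0$ by \eqref{Eexp}. Otherwise Theorem \ref{t:simple} applies.

(iii) In these cases $T(x)=+\infty$ if $\Delta K(x)<0$, and $T(x)\leq0$ otherwise. Use Theorems \ref{t:simple} and \ref{t:mixed}.

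(ii) For $n\leq5$ we have $T=0$, so Theorem \ref{t:simple} excludes $\omega\neq0$. Let $n=5$. In view of (i) it remains to exclude critical points $x$ with $\Delta K(x)=0$. We quote the following from \cite{MM1}, see also Section 3 of \cite{Ma}. The bubble $\hat\varphi$ built from the Green's function in conformal normal coordinates equals $B_{a,\mu}(1+O(\mu^2))$ where $d(a,\cdot)\leq\mu$. It satisfies $|\partial J(\hat\varphi)|\lesssim\mu|\nabla K(a)|+\mu^2$ and
\[
J(\hat\varphi)=C_0K(a)^{-\frac35}\Big(1-C_1\frac{\Delta K(a)}{K(a)}\mu^2-C_2\mathcal M(a)\mu^3\Big)+O(\mu^2|\nabla K(a)|^2+\mu^4),
\]
with constants $C_i>0$. Here $\mathcal M$ is the mass, which is positive unless $M$ is conformal to the sphere \cite{Sch}.

Take $a=a_x(\mu)=x+O(\mu^2)$. Then $\int\hat\varphi\psi_\xi=O(\mu^2)$, and non degeneracy on the fibre puts a multiple of $\hat\varphi$ within $O(\mu^2)$ of $Z$. Their energies thus differ by $O(\mu^4)$. So $e_x(\mu)=-C\mu^3+O(\mu^4)$ with $C>0$, and $e_x'<0$ by interpolation. If $x=x_i$, then $\partial_i\E<0$ by \eqref{diE}, and neither condition of Theorem \ref{t:zero} holds.
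\end{proof}

\begin{remark}\label{r:new}
Let $4\leq2k<n-2$ and replace $K$ near $x$ by $K-t\,d(x,\cdot)^{2k}$. Cutting off in a small ball keeps $K$ Morse. Since $e_x$ is a critical value,
\[
\partial_te_x=\frac1{p+1}\int d(x,\cdot)^{2k}Z^{p+1}+O(\mu^n)=(C+o(1))\mu^{2k},\qquad C>0 .
\]
So $\kappa_k(x)$ can be prescribed at will without changing the lower coefficients. In particular, for $n\geq7$ a saddle with $\Delta K(x)=0$ may or may not carry a critical point at infinity.
\end{remark}

\subsection{The threshold in dimension six}

We close by showing that neither Theorem \ref{t:simple}(iii) nor Theorem \ref{t:mixed}(i) extends to the case of equality.

\begin{proposition}\label{p:example}
There are a closed six dimensional manifold of positive Yamabe invariant, a Morse function $K>0$, a solution $\omega$ and a critical point $x$ of $K$ with $\omega(x)=T(x)$, such that
\[
C_*(\omega)=0\qquad\text{and}\qquad C_*(\omega+\delta_x)\neq0 .
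\]
\end{proposition}

\begin{proof}
Suppose first that $\omega(x)=T(x)$ and that $\ker(L-2K\omega)$ is spanned by a function $\phi$ with
\begin{equation}\label{fold}
\int K\phi^3>0,\qquad\phi(x)<0 .
\end{equation}
By \eqref{om}, $f(\beta)=-A_1\beta^3+O(\beta^4)$ with $A_1=\frac13\int K\phi^3$. So $C_*(\omega)=0$ by Lemma \ref{l:groups}. On the other hand, Lemma \ref{l:neck} gives
\[
\E(\beta,\mu)=\beta(A_2\mu^2-A_1\beta^2)+o(|(\beta,\mu)|^3),\qquad A_2=-b(x)\phi(x)>0 .
\]
Near $0$ in the half plane $\mu\geq0$, this is negative on two rays and positive on a ray between them. The two negative rays define compatible non zero classes in the groups $H_1(Q,Q\cap\{\E<0\})$. Hence $C_{\iota+1}(\omega+\delta_x)\neq0$.

To construct such data, let $Y$ be the flat mapping torus of the rotation by $\pi/3$ of a hexagonal torus. If the base circle is short, the first non zero eigenvalue of $Y$ is simple. Its eigenfunction is
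\[
\phi=\cos(k_1\cdot z)+\cos(k_2\cdot z)+\cos(k_3\cdot z),\qquad k_1+k_2+k_3=0,
\]
and $\int\phi^3>0$. Scale $Y$ so that this eigenvalue is $6/5$, and let $M=S^3\times Y$. Then $L=-5\Delta+6$, and $\omega=1$ solves \eqref{eq} for $K=6$. The kernel is spanned by $\phi$, which we normalize. Fix $x$ with $\phi(x)<0$.

Solve \eqref{proj} near this solution, with $K\in C^0(M)$ as an additional parameter. This gives functions $\omega_{K,\beta}$ and energies $f_K(\beta)$, smooth in $(K,\beta)$, with $f_K'''<0$. Let $\beta_K$ be the zero of $f_K''$, and put $\omega_K=\omega_{K,\beta_K}$ and $\Xi(K)=f_K'(\beta_K)$. Then $\Xi(6)=0$ and $d\Xi(6)k=-\int k\phi$. If $K$ is uniformly close to $6$ and $\Xi(K)=0$, then $\omega_K$ is a solution with a one dimensional kernel close to $\R\phi$. So \eqref{fold} holds.

Choose a non negative bump function and an isotopy $\chi_s$, $s\in[0,1]$, which is the identity near $x$ and carries its support from $\{\phi<0\}$ into $\{\phi>0\}$. Approximate the bump uniformly by a Morse function $k$ that equals $k(x)-d(x,\cdot)^2$ near $x$. Then $\int(k\circ\chi_s^{-1})\phi$ has opposite signs at $s=0$ and $s=1$. Let $\lambda$ be smooth and non increasing, with $\lambda'(0)=-1$ and $\lambda=0$ on $[1,\infty)$. For $0<\rho\ll\epsilon\ll1$ consider
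\[
K_{s,\tau}=6+\epsilon\,k\circ\chi_s^{-1}+\tau\rho^2\lambda\big(d(x,\cdot)^2/\rho^2\big),\qquad(s,\tau)\in[0,1]\times[0,7].
\]
These are positive Morse functions with a local maximum at $x$. The function $\Xi(K_{s,\tau})$ has opposite signs on the sides $s=0$ and $s=1$. For $K=K_{s,\tau}$ the quantity
\[
\Delta K(x)+2K(x)^2\omega_K(x)=72-12\tau+O(\epsilon)
\]
has opposite signs on the sides $\tau=0$ and $\tau=7$. By the Poincar\'e--Miranda theorem the two have a common zero. There $\omega_K$ is a solution which satisfies \eqref{fold} and $\omega_K(x)=T(x)$.
\end{proof}

\end{document}
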